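\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\Hp}{\mathcal{H}_\phi}
\newcommand{\Ye}{Y_{\rm eq}}
\newcommand{\lp}{\lambda_{\phi H}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title{Baryon Asymmetry as a Fixed Point of Dark Matter Freeze-in}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A thermal scalar that carries lepton number, oscillates into its antiparticle and slowly decays to dark matter drives the plasma to a constant value of $\mu_{B-L}/T$. Washout pulls the asymmetry towards this value instead of erasing it. We show this in a variant of the lepton number model of Bhattacharya, Roshan, Sil and Vatsyayan, and solve the kinetic equations analytically. For strong washout the ratio of the baryon and dark matter yields is $(7\pi/99)\,\Hp\sin\theta/\Delta$, where $\Delta$ is the scalar mass splitting, $\theta$ is a CP phase and $\Hp$ is the Hubble rate when the temperature equals the scalar mass. The ratio does not depend on the size of any dimensionless coupling or on the initial asymmetry. The scalar mass can be 3 TeV instead of $10^{13}$ GeV, two right-handed neutrinos suffice, and no $\mathbb{Z}_2$ is imposed. We give benchmarks with dark matter masses from 0.1 to 10 MeV. In the lightest, the Higgs portal is large enough to stabilize the electroweak vacuum.
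\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The Standard Model (SM) does not account for the baryon yield $Y_B\simeq8.7\times10^{-11}$, the dark matter (DM) density $\Omega_\chi h^2\simeq0.120$ \cite{Planck}, or neutrino masses. Bhattacharya, Roshan, Sil and Vatsyayan \cite{BRSV} proposed to organize all three by an approximate lepton number symmetry. In their model a singlet scalar $\phi$ with $L=-2$ has a lepton number conserving (LNC) coupling to right-handed neutrinos (RHNs). Its coupling to a dark fermion $\chi$ is lepton number violating (LNV), which explains why it is feeble enough for freeze-in \cite{FI}. The two abundances are nevertheless fitted separately, since the asymmetry comes from ordinary RHN decays and survives if $\chi$ is removed. The benchmarks have RHN masses of at least $5\times10^{10}$ GeV and $M_\phi=10^{13}$ GeV.

The scale of leptogenesis can be lowered by RHN oscillations \cite{nuMSM} or by singlet scalar loops \cite{LeDall,Alanne}. Making freeze-in itself produce the asymmetry \cite{AFI} is harder. DM appears at second order in the feeble coupling, and at that order CPT and unitarity forbid the transfer of a conserved charge between two thermal sectors \cite{Hook}. Oscillations between two DM states give an asymmetry at fourth or sixth order \cite{STS,BSTS}, which limits the DM mass to about 100 keV in the minimal lepton-coupled model \cite{BSTS}. Further constructions are given in Refs.~\cite{Goudelis,Heisig,Asadi,UVosc,Allen}.

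The closest precedent for our source term is due to Bento and Berezhiani \cite{BB}. There, CP-violating scatterings into a colder hidden sector produce $B-L$ at the same order as the hidden particles. Washout is required to be weak, and the result scales as the cube of a reheating temperature of about $10^9$ GeV or more.

We show that when the leak proceeds through an oscillating thermal scalar, the source and the washout have the same temperature dependence. The chemical potential then has the fixed point
\begin{equation}
\frac{2\mu_{B-L}}{T}=\xi\equiv\frac{\Gamma_\chi\sin\theta}{\Delta},
\label{xi}
\end{equation}
where $\Gamma_\chi$ is the width of $\phi$ into DM, $\Delta$ is the mass splitting of its real components and $\theta$ is a CP phase. The DM yield is also proportional to $\Gamma_\chi$. For strong washout we obtain
\begin{equation}
\boxed{\;\frac{Y_B}{Y_\chi}=\frac{7\pi}{99}\,\frac{\Hp}{\Delta}\,\sin\theta\;}
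\label{main}
\end{equation}
with $\Hp$ the Hubble rate at $T=M_\phi$. To our knowledge, no earlier freeze-in mechanism makes this ratio independent of both the initial asymmetry and the sizes of all dimensionless couplings. One DM species suffices, and all new particles can lie at or below 3 TeV.

Several ingredients are known. CP violation in particle--antiparticle mixing is used in soft leptogenesis \cite{soft1,soft2} and in Refs.~\cite{Ipek,EEN}, where the mixing particle has to decay out of equilibrium. Mixing of thermalized species is studied in Refs.~\cite{GI,LP}. Relaxation towards an effective chemical potential is the basis of spontaneous baryogenesis \cite{CK}, recently applied to DM in Ref.~\cite{TW}. That mechanism needs a rolling background field, which is absent here.

Section~\ref{sec:model} defines the model, and Section~\ref{sec:prod} derives Eq.~\eqref{xi} from transition probabilities. Section~\ref{sec:BEQ} solves the density matrix equations, bounds the corrections to Eq.~\eqref{main} and gives benchmarks. Section~\ref{sec:vac} treats vacuum stability and Section~\ref{sec:sum} concludes.

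\section{Model}
\label{sec:model}

We keep the complex singlet $\phi$ and the Dirac singlet $\chi$ of Ref.~\cite{BRSV}. We drop its Planck-mass RHN and give the other two opposite lepton numbers, as in Table~\ref{tab:charges}.

\begin{table}[b]
\begin{ruledtabular}
\begin{tabular}{cccccc}
 & $\phi$ & $N_1$ & $N_2$ & $\chi$ & $l_L$\\ \hline
$L$ & $-2$ & $+1$ & $-1$ & $0$ & $+1$\\
$(-1)^{3(B-L)+2j}$ & $+$ & $+$ & $+$ & $-$ & $+$
\end{tabular}
\end{ruledtabular}
\caption{\label{tab:charges}Lepton numbers and the parity they imply. Here $j$ is the spin.}
\end{table}

The LNC terms are
\begin{align}
-\mathcal L_c={}&\Big[y_\alpha\bar l_{L\alpha}\tilde HN_1+M_N\overline{N_1^c}N_2
+\tfrac12Y_{N_1\phi}\,\phi\,\overline{N_1^c}N_1\nonumber\\
&+\tfrac12Y_{N_2\phi}\,\phi^*\overline{N_2^c}N_2+{\rm h.c.}\Big]+M_\chi\bar\chi\chi\nonumber\\
&+M_\phi^2|\phi|^2+\lp|H|^2|\phi|^2+\lambda_\phi|\phi|^4 ,
\label{Lc}
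\end{align}
so that $N_1$ and $N_2$ form a Dirac fermion $N$. The LNV terms are
\begin{equation}
-\mathcal L_v=Y_{\chi\phi}\,\phi\,\bar\chi\chi+y'_\alpha\bar l_{L\alpha}\tilde HN_2+\tfrac12b\,\phi^2+{\rm h.c.}
\label{Lv}
\end{equation}
All three can be small in the sense of 't Hooft \cite{tHooft}. The $b$ term is not included in Ref.~\cite{BRSV}, although the $\chi$ loop requires it as a counterterm. We treat it as an independent parameter. The rephasing-invariant phase
\begin{equation}
\theta=\arg\big(b\,Y_{\chi\phi}^{*2}\big)
\end{equation}
is the only CP violation that we need.

Every term in Eq.~\eqref{Lv} changes $L$ by an even number. The parity in Table~\ref{tab:charges} is therefore conserved, and $\chi$, the only odd field, is stable. This way of deriving a dark parity is due to Ma \cite{Ma}.

It is technically natural to omit the other LNV operators. Consider a $B-L$ rotation by $\pi/2$ combined with $\chi\to\gamma_5\chi$. Only $y'$ and $M_\chi$ break it. It forbids RHN Majorana masses, the coupling $\phi N_1N_2$, and all terms of the potential that are odd in $\phi$, so that $\langle\phi\rangle$ is negligible. The remaining operators, such as $\phi^2|H|^2$, are induced only with a factor $b/M_\phi^2$ or two feeble couplings.

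Neutrino masses come from the minimal linear seesaw \cite{linear,Gavela},
\begin{equation}
m_\nu=-\frac{v^2}{2M_N}\big(yy'^T+y'y^T\big),\qquad v=246~{\rm GeV}.
\end{equation}
For normal ordering and any mixing matrix $U$, the choice
\begin{align}
y&=\frac{y_0}{\sqrt{m_2+m_3}}\,U\,(0,\,i\sqrt{m_2},\,\sqrt{m_3})^T,\nonumber\\
y'&=-\frac{M_N\sqrt{m_2+m_3}}{y_0v^2}\,U\,(0,\,-i\sqrt{m_2},\,\sqrt{m_3})^T
\end{align}
gives $m_\nu=U\,{\rm diag}(0,m_2,m_3)\,U^T$. We take $y_0=10^{-2}$. For $M_N=1.2$ TeV this means $|y'|\simeq1.2\times10^{-10}$, and the squared active--sterile mixing is only $2\times10^{-6}$.

The width $\Gamma_{lH}=y_0^2M_N/16\pi\simeq2\times10^{-3}$ GeV keeps $N$ in equilibrium with all three lepton flavors. In contrast, the LNV rates of the neutrino sector are negligible. The LNV width is $|y'|^2M_N/16\pi\simeq3\times10^{-19}$ GeV. An $N$--$\bar N$ mass splitting $\delta M$ causes washout at a rate of order $\delta M^2/\Gamma_{lH}$ \cite{BHJ}. Including loop effects, $\delta M\lesssim M_N|y||y'|\sim1$ eV, so this rate is at most about $10^{-15}$ GeV before Boltzmann suppression. The Hubble rate exceeds $2\times10^{-14}$ GeV as long as sphalerons are active. Hence $B-L$ changes only through $\phi$.

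\section{Production of DM and lepton asymmetry}
\label{sec:prod}

We assume radiation domination from a temperature well above $M_\phi$, no initial DM, and $M_\phi>2M_N\gg M_\chi$. The widths for $\phi\to\bar N\bar N$ and $\phi\to\chi\bar\chi$ are
\begin{align}
\Gamma_N&=\frac{|Y_{N_1\phi}|^2M_\phi}{32\pi}\Big(1-\frac{2M_N^2}{M_\phi^2}\Big)\sqrt{1-\frac{4M_N^2}{M_\phi^2}},\nonumber\\
\Gamma_\chi&=\frac{|Y_{\chi\phi}|^2M_\phi}{8\pi},
\end{align}
where we set $Y_{N_2\phi}=0$ for definiteness. We work to first order in $\Gamma_\chi$.

Choose the phase of $\phi$ so that $b>0$, and use the basis $(\phi,\phi^*)$. The $b$ term gives the mixing Hamiltonian
\begin{equation}
\hat M=\tfrac12\Delta\,\sigma_1,\qquad \Delta=b/M_\phi .
\end{equation}
The states $\phi$ and $\phi^*$ decay to different neutrino pairs, so that channel has width matrix $\Gamma_N\bm 1$. They decay to the same DM state, with amplitudes proportional to $Y_{\chi\phi}$ and $Y_{\chi\phi}^*$. The dark width matrix is therefore\footnote{A general chiral structure of the DM coupling multiplies the off-diagonal entry by a number of modulus at most one. This can be absorbed into $\sin\theta$.}
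\begin{equation}
\hat\Gamma=\Gamma_\chi\,(\bm 1+\cos\theta\,\sigma_1-\sin\theta\,\sigma_2).
\label{Gam}
\end{equation}

We first neglect the Higgs portal. Label the channels $\bar N\bar N$, $NN$ and $\chi\bar\chi$ by their charge $(B-L)/2$, namely $+$, $-$ and $0$. Let $P_{ij}$ be the probability that a scalar created in channel $i$ decays into channel $j$. At zeroth order in $\Gamma_\chi$, a scalar created in channel $\pm$ survives for a proper time $\tau$ with probability $e^{-\Gamma_N\tau}$. Its Bloch vector is then $\pm(0,-\sin\Delta\tau,\cos\Delta\tau)$. Integrating the expectation value of Eq.~\eqref{Gam} gives
\begin{equation}
P_{\pm0}=\frac{\Gamma_\chi}{\Gamma_N}\Big[1\pm\frac{\Gamma_N\Delta\sin\theta}{\Gamma_N^2+\Delta^2}\Big].
\end{equation}
At zeroth order both flip probabilities equal $P_f=\Delta^2/[2(\Gamma_N^2+\Delta^2)]$. Their difference is fixed by $P_{++}=P_{--}$, which follows from CPT, and by $\sum_jP_{ij}=1$:
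\begin{equation}
P_{-+}-P_{+-}=P_{+0}-P_{-0}\equiv\varepsilon=\frac{2\Gamma_\chi\Delta\sin\theta}{\Gamma_N^2+\Delta^2}.
\end{equation}
For one scalar of each kind, dark decays change the charge by $-\varepsilon$ and flips change it by $+2\varepsilon$. This is the same counting as in Ref.~\cite{BB}.

Let $u=2\mu_{B-L}/T$, and let $\Ye$ be the equilibrium yield of $\phi$ and $\phi^*$ together. Inverse decays create scalars at the rates $\frac12\Gamma_N\Ye e^{\pm u}$. The nearly empty dark sector creates none, which is the departure from equilibrium. The charge $X=Y_{B-L}/2$ then obeys
\begin{equation}
\frac{dX}{d\tau}=\frac{\Gamma_N\Ye}{2}(\varepsilon-4uP_f)
=\frac{\Ye\,\Gamma_N\Delta^2}{\Gamma_N^2+\Delta^2}\,(\xi-u).
\label{simple}
\end{equation}
The Boltzmann factor and the resonance factor are common to the source and the washout, so $u$ relaxes to the constant $\xi$ of Eq.~\eqref{xi}. One has $2\xi={\rm Im}(\hat\Gamma_{12}/\hat M_{12})$, the analogue of the semileptonic asymmetry of neutral mesons.

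The source is of second order in $Y_{\chi\phi}$. This does not contradict Ref.~\cite{Hook}, whose theorem assumes a conserved charge, because $b$ violates $L$ inside the visible sector.

\section{Boltzmann equations and evolution of the asymmetry}
\label{sec:BEQ}

The Higgs portal can damp the oscillations by many orders of magnitude, so we now include it. We use Maxwell--Boltzmann statistics for $\phi$ and $N$, and $s=(2\pi^2/45)g_*T^3$ with $g_*=106.75$. With $z=M_\phi/T$, the Hubble rate is $\Hp/z^2$, where $\Hp=M_\phi^2/(7.12\times10^{17}~{\rm GeV})$. The equilibrium yield and the thermally averaged proper time are
\begin{equation}
\Ye=\frac{T^3}{s}\frac{z^2K_2(z)}{\pi^2},\qquad
d\tau=\frac{K_1(z)}{K_2(z)}\frac{z\,dz}{\Hp}.
\label{tau}
\end{equation}
A dot will denote $d/d\tau$.

We need the charge that the plasma holds at a given $u$. All SM Yukawa interactions are in equilibrium below 85 TeV \cite{BS}. Give weight 1 to each Weyl fermion and 2 to each complex scalar, and let $Q_Y$ be the hypercharge. The SM then has $\sum(B-L)^2=13$, $\sum Q_Y(B-L)=8$ and $\sum Q_Y^2=11$. Hypercharge neutrality gives $n_{B-L}=(13-64/11)\mu_{B-L}T^2/6$. After adding $N$, the part of $X$ not carried by $\phi$ is $Cu$, with
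\begin{equation}
C=\frac{T^3}{s}\Big[c+\frac{x^2K_2(x)}{2\pi^2}\Big],\quad c=\frac{79}{264},\quad x=\frac{M_N}{T}.
\end{equation}
We write $C+\Ye=C_0(1+\delta)$, where $C_0=cT^3/s$ is constant and
\begin{equation}
\delta(z)=\frac{x^2K_2(x)+2z^2K_2(z)}{2\pi^2c}
\label{delta}
\end{equation}
decreases monotonically to zero.

Let $\rho=\frac12(Y_0+\sum_kY_k\sigma_k)$ be the matrix of scalar yields. The portal interaction is even under $\phi\leftrightarrow\phi^*$. For such an interaction, Tulin, Yu and Zurek \cite{TYZ} showed that elastic scattering causes no decoherence. They also showed that annihilation contributes $-s\langle\sigma v\rangle[\frac12\{\rho,\bar\rho\}-\frac14\Ye^2]$ to $d\rho/dt$, where $\bar\rho$ is $\rho$ with its diagonal entries exchanged. Therefore
\begin{align}
\dot\rho={}&-i[\hat M,\rho]-\tfrac12\{\hat\Gamma,\rho\}
-\Gamma_N\big(\rho-\tfrac12\Ye e^{u\sigma_3}\big)\nonumber\\
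&-\frac{A}{\Ye}\Big[\tfrac12\{\rho,\bar\rho\}-\tfrac14\Ye^2\Big],
\label{rho}
\end{align}
with $A=(K_2/K_1)s\Ye\langle\sigma v\rangle$. The amplitude for $\phi\phi^*\to HH^\dagger$ is $\lp$ for each of the two doublet components. With $\langle1/E\rangle=K_1/(M_\phi K_2)$ this gives
\begin{equation}
\langle\sigma v\rangle=\frac{\lp^2}{16\pi M_\phi^2}\frac{K_1^2(z)}{K_2^2(z)}.
\label{sv}
\end{equation}
We take $\lambda_\phi\ll\lp$ at the scale $M_\phi$, so that self-scattering is negligible.

To first order in $\Gamma_\chi$ and $u$, the component $Y_1$ decouples. Adding the balance equations for the plasma and for DM, we obtain
\begin{align}
\dot Y_2&=-\Delta Y_3-\Big(\Gamma_N+A\frac{Y_0}{\Ye}\Big)Y_2+\Gamma_\chi\sin\theta\,Y_0,\label{e2}\\
\dot Y_3&=\Delta Y_2-\Gamma_N(Y_3-\Ye u),\label{e3}\\
\frac{d(Cu)}{d\tau}&=\Gamma_N(Y_3-\Ye u),\label{eu}\\
\dot Y_\chi&=2\Gamma_\chi Y_0 .\label{echi}
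\end{align}
Here $Y_\chi$ counts both $\chi$ and $\bar\chi$. Since $\dot Y_{\rm eq}/\Ye=-\Hp/z$, the trace of Eq.~\eqref{rho} gives $Y_0=\Ye[1+O(\zeta)]$, with
\begin{equation}
\zeta=\Hp/(z\Gamma_N).
\end{equation}
We consider $\zeta\ll1$. Equation~\eqref{echi} and $\int_0^\infty z^3K_1\,dz=3\pi/2$ then give the usual freeze-in yield \cite{FI},
\begin{equation}
Y_\chi=\frac{3}{\pi}\frac{T^3}{s}\frac{\Gamma_\chi}{\Hp}.
\label{Ychi}
\end{equation}

For $Y_0=\Ye$, the right-hand sides of Eqs.~\eqref{e2}--\eqref{eu} vanish at
\begin{equation}
Y_2=0,\qquad Y_3=\xi\Ye,\qquad u=\xi ,
\end{equation}
for every $A$ and $\Gamma_N$. The LNC interactions drop out because $\phi$ is then in chemical equilibrium with the plasma and $Y_2$ vanishes. They control only how fast the fixed point is approached.

Before computing that rate, we derive a bound which does not require $\zeta\ll1$. Put $R=(Y_2^2+Y_3^2)^{1/2}$. Equations~\eqref{e2}--\eqref{eu} imply
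\begin{align}
\dot R&\le-\Gamma_NR+\Gamma_N\Ye|u|+\Gamma_\chi|\sin\theta|\,Y_0,\nonumber\\
\frac{d|Cu|}{d\tau}&\le\Gamma_NR-\Gamma_N\Ye|u| .
\end{align}
Add these inequalities, use Eq.~\eqref{echi}, and note that $X=Y_3+Cu$. For a vanishing initial asymmetry we find at all times
\begin{equation}
|Y_{B-L}|\le|\sin\theta|\,Y_\chi .
\label{ceiling}
\end{equation}

To find the relaxation rate, define $\kappa=\Ye/(C+\Ye)$ and $D=Y_3-\kappa X$. For $Y_0=\Ye$, Eqs.~\eqref{e2}--\eqref{eu} are equivalent to
\begin{align}
\dot X&=\Delta Y_2,\nonumber\\
\dot Y_2&=-(\Gamma_N+A)Y_2-\Delta D-\Delta(\kappa X-\xi\Ye),\nonumber\\
\dot D&=(1-\kappa)\Delta Y_2-\frac{\Gamma_N}{1-\kappa}D-\dot\kappa X .
\end{align}
We use them for $z\ge z_0=5$, where $\kappa<0.05$. For small $\kappa$, the matrix acting on $(Y_2,D)$ is a rotation generator minus ${\rm diag}(\Gamma_N+A,\Gamma_N)$. These two variables therefore lose their memory at least as fast as $e^{-\Gamma_N\tau}$, whatever $\Delta$ and $A$ are.

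Everything else is slower. The coefficients vary at a rate $O(\zeta\Gamma_N)$, and Eq.~\eqref{w} below shows that $X$ relaxes at a rate of at most $\kappa\Gamma_N$. We may thus set $\dot Y_2=\dot D=0$. The term $\dot\kappa X$ adds $O(\zeta\kappa X)$ to $D$, which is a relative correction $O(\zeta)$ to the term $\kappa X$. Solving for $Y_2$ gives
\begin{align}
\dot X&=-w\,\big[X-\xi\,C_0(1+\delta)\big],\label{red}\\
w&=\frac{\kappa\,\Gamma_N\Delta^2}{\Gamma_N^2+\Gamma_NA+\Delta^2}.\label{w}
\end{align}
The relative errors are $O(\kappa,\zeta)$ in $w$ and $O(\zeta)$ in the fixed point. For $A=0$ this reproduces Eq.~\eqref{simple}, which was derived independently from unitarity.

Let $\eta=X/(\xi C_0)$. Inserting Eqs.~\eqref{tau} and \eqref{sv} into Eq.~\eqref{red}, we find
\begin{align}
\frac{d\eta}{dz}&=-\cW(z)\,[\eta-1-\delta(z)],\\
\frac1{\cW(z)}&=(1+\delta)\Big[\frac1{az^4}+\frac1{kz^3K_1(z)}\Big],\label{cW}
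\end{align}
with the two constants
\begin{equation}
a=\frac{16\pi\Delta^2}{c\,\lp^2M_\phi\Hp},\qquad
k=\frac{\Gamma_N\Delta^2}{\pi^2c\,\Hp(\Gamma_N^2+\Delta^2)} .
\label{ak}
\end{equation}
The first term in Eq.~\eqref{cW} describes the damping of oscillations by annihilation at early times. The second describes the end of inverse decays. With $W(z)=\int_z^\infty\cW\,dz'$, the final value is
\begin{equation}
\eta_\infty=1+[\eta(z_0)-1]e^{-W(z_0)}+\int_{z_0}^\infty\!\delta\,\cW e^{-W}dz .
\label{sol}
\end{equation}

Both corrections can be bounded. Equations~\eqref{Ychi} and \eqref{ceiling} give $|\eta(z_0)|\le3\Delta/(2\pi c\Hp)<1.6\,\Delta/\Hp$, so we do not need the solution in the relativistic era. In the integral, $\cW e^{-W}=d(e^{-W})/dz$ and $\delta$ is decreasing. Splitting it at any $z_1>z_0$ yields
\begin{align}
|\eta_\infty-1|\le{}&\Big(1+1.6\frac{\Delta}{\Hp}\Big)e^{-W(z_0)}\nonumber\\
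&+\delta(z_1)+\delta(z_0)\,e^{-W(z_1)} .
\label{err}
\end{align}
By strong washout we mean that the right-hand side is small. A primordial asymmetry, if present, is suppressed by the same factor $e^{-W(z_0)}$.

Sphalerons convert the charge according to $Y_B=\frac{28}{79}Y_{B-L}$ \cite{HT}. Since $Y_{B-L}=2C_0\xi\eta_\infty$,
\begin{equation}
Y_B=\frac7{33}\frac{T^3}{s}\,\xi\,\eta_\infty=4.53\times10^{-3}\,\xi\,\eta_\infty .
\label{YB}
\end{equation}
Dividing by Eq.~\eqref{Ychi} gives Eq.~\eqref{main} multiplied by $\eta_\infty$. This completes the derivation.

The overall normalization has the usual uncertainties of about 10\%. Bose statistics would raise $Y_\chi$ by 3.7\%. The broken-phase sphaleron factor $12/37$ is 8\% below $28/79$. The new particles add a few percent to $g_*$.

The observed abundances are $Y_B=8.7\times10^{-11}$ and $M_\chi Y_\chi=4.36\times10^{-10}$ GeV. For $\eta_\infty=1$ they require $\xi=1.9\times10^{-8}$ and
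\begin{equation}
\frac{\Gamma_\chi}{\Hp}=\frac{21.4~{\rm eV}}{M_\chi},\qquad
\frac{\Delta}{\Hp}=\frac{1.11~{\rm GeV}}{M_\chi}\sin\theta .
\label{fit}
\end{equation}
Equation~\eqref{ak} then becomes
\begin{align}
a&=2.9\times10^{-7}\,\frac{\sin^2\theta}{\lp^2}\,\frac{M_\phi}{\rm TeV}\Big(\frac{\rm MeV}{M_\chi}\Big)^2,\nonumber\\
k&\le188\,\sin\theta\,\frac{\rm MeV}{M_\chi},
\end{align}
with equality at $\Gamma_N=\Delta$. Heavier DM thus needs a weaker portal or a heavier scalar, and strong washout is lost above a few tens of MeV. Even outside this regime, Eq.~\eqref{ceiling} requires $M_\chi\lesssim1.8$ GeV.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{lccc}
 & BP1 & BP2 & BP3\\ \hline
$M_\phi$ (TeV) & 3 & 30 & 3\\
$M_\chi$ (MeV) & 0.1 & 1 & 10\\
$\lp$ & 0.4 & 0.05 & $3\times10^{-4}$\\
$|Y_{N_1\phi}|$ & $1.1\times10^{-4}$ & $1.1\times10^{-4}$ & $1.1\times10^{-5}$\\
$|Y_{\chi\phi}|$ & $4.8\times10^{-9}$ & $4.8\times10^{-9}$ & $4.8\times10^{-10}$\\
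$\sqrt b$ (MeV) & 20.5 & 205 & 2.05\\ \hline
$a$ & $5.5\times10^{-4}$ & $3.5\times10^{-3}$ & $0.097$\\
$k$ & 1880 & 188 & 18.8\\
$W(5)$ & 26 & 28 & 13\\
$z_1$ & 12 & 10 & 7\\
$W(z_1)$ & 7 & 4 & 4\\
$|\eta_\infty-1|$ & $<0.03$ & $<0.06$ & $<0.13$
\end{tabular}
\end{ruledtabular}
\caption{\label{tab:BP}Benchmarks satisfying Eq.~\eqref{fit}, with $\sin\theta=1$, $M_N=0.4M_\phi$ and $\Gamma_N=\Delta$. The last row is the bound \eqref{err}.}
\end{table}

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{ccccc}
$z$ & $\delta$ & $\cW$ (BP1) & $\cW$ (BP2) & $\cW$ (BP3)\\ \hline
5 & 0.217 & 0.28 & 1.8 & 6.8\\
6 & 0.157 & 0.61 & 3.6 & 4.5\\
7 & 0.116 & 1.2 & 5.9 & 2.6\\
8 & 0.086 & 2.0 & 6.7 & 1.4\\
9 & 0.064 & 3.2 & 5.2 & 0.69\\
10 & 0.048 & 4.5 & 3.0 & 0.34\\
11 & 0.036 & 5.2 & 1.5 & 0.16\\
12 & 0.026 & 4.4 & 0.72 & 0.07\\
13 & 0.019 & 2.7 & 0.33 & 0.03\\
14 & 0.014 & 1.4 & 0.15 & 0.01\\
15 & 0.010 & 0.62 & 0.06 & 0.01
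\end{tabular}
\end{ruledtabular}
\caption{\label{tab:W}Values of the closed expressions \eqref{delta} and \eqref{cW}. The trapezoidal rule gives the exponents in Table~\ref{tab:BP}.}
\end{table}

Table~\ref{tab:BP} lists three benchmarks, and Table~\ref{tab:W} contains the values needed to check them. In each case $\zeta<2\times10^{-3}$ for $z\ge5$. The rate $\cW$ drops below one at $T\simeq210$ GeV, 2.6 TeV and 350 GeV, respectively. These temperatures are above the electroweak crossover at 159 GeV and sphaleron freeze-out at 132 GeV \cite{DRT}, so the symmetric-phase treatment applies. The DM masses are well above the Lyman-$\alpha$ limit of about 16 keV for freeze-in from decays, as quoted in Ref.~\cite{BSTS}.

The symmetry orders the couplings as intended. The LNV parameters $|Y_{\chi\phi}|$, $|y'|$ and $b/M_\phi^2$ are all below $10^{-8}$, while $y_0$, $\lp$ and $|Y_{N_1\phi}|$ are all above $10^{-5}$. The degeneracy of the two real scalars is enforced by lepton number.

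The choice $\Gamma_N=\Delta$ is not a tuning. In BP1 one has $k\ge19$ for $56\lesssim\Gamma_N/\Hp\lesssim2\times10^6$. Throughout this range Eq.~\eqref{cW} gives $W(5)>3$. By Eq.~\eqref{sol}, even a plasma with no charge at $z=5$ then reaches more than 95\% of the fixed-point value.

\section{EW vacuum stability}
\label{sec:vac}

The portal adds $\lp^2/16\pi^2$ to $d\lambda_H/d\ln\mu$, where $\lambda_H$ is the Higgs quartic coupling, but only above $M_\phi$. For the inputs of Ref.~\cite{BRSV}, the SM coupling changes sign near $10^{10}$ GeV. For the 2024 central values, the effective potential turns negative near $5\times10^{11}$ GeV in Landau gauge \cite{Hiller}. A loop correction that starts at $10^{13}$ GeV can restore $\lambda_H>0$ at higher scales, but it cannot remove the negative interval below its threshold. Absolute stability needs a lighter scalar.

For a TeV scalar we rely on the two-loop analysis of Hiller, H\"ohne, Litim and Steudtner \cite{Hiller}, which we have not repeated. Our potential is their $O(N_S)$ model with $N_S=2$ and $\alpha_\delta=\lp/32\pi^2$. Our new Yukawa couplings are at most $10^{-2}$ and do not affect the running. For $N_S=1$ and a mass of 1 TeV, they find stability at all scales up to the Planck mass, without Landau poles, when
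\begin{equation}
9.2\times10^{-4}\lesssim\alpha_\delta\lesssim1.9\times10^{-2}.
\end{equation}
This range is largely independent of the singlet quartic coupling. For TeV masses its lower edge falls roughly as $N_S^{-1/2}$; see their Eqs.~(16) and (17).

BP1 has $\alpha_\delta=1.27\times10^{-3}$. Its one-loop contribution, proportional to $N_S\alpha_\delta^2$, is 3.8 times the minimum required. Starting at 3 TeV instead of 1 TeV shortens the logarithmic interval up to the Planck mass by only 3\%. BP1 therefore lies inside their stable region. BP2 and BP3 leave the vacuum metastable, as in the SM.

The low scale also limits the correction to the Higgs mass parameter, which is of order $\lp M_\phi^2/16\pi^2$. This is $(150~{\rm GeV})^2$ in BP1, compared with $(7\times10^{11}~{\rm GeV})^2$ for the benchmarks of Ref.~\cite{BRSV}.

\section{Summary}
\label{sec:sum}

The LNV coupling that freezes in DM can also generate the baryon asymmetry. When the parent scalar oscillates, its dark decays hold the plasma at $2\mu_{B-L}/T=\Gamma_\chi\sin\theta/\Delta$. The LNC interactions decide only whether this value is reached. When it is, the two abundances obey Eq.~\eqref{main}, with corrections bounded by Eq.~\eqref{err}.

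Compared with Ref.~\cite{BRSV}, the asymmetry now vanishes when the DM coupling is switched off, and the scalar can be more than nine orders of magnitude lighter. One RHN and the imposed $\mathbb{Z}_2$ are removed. Compared with freeze-in baryogenesis through DM oscillations, the asymmetry arises at the same order as the DM yield, needs a single DM species, and survives strong washout.

The model does not explain why $\Omega_\chi/\Omega_B$ is close to five. That measurement fixes the combination $M_\chi b/(M_\phi^3\sin\theta)$, and a theory of the soft term $b$ would turn it into a prediction for $M_\chi/\sin\theta$. Independently of $b$, the model requires one essentially massless neutrino and DM lighter than about 2 GeV.

\begin{thebibliography}{99}
\bibitem{Planck} N.~Aghanim \emph{et al.} (Planck), arXiv:1807.06209.
\bibitem{BRSV} S.~Bhattacharya, R.~Roshan, A.~Sil and D.~Vatsyayan, arXiv:2105.06189.
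\bibitem{FI} L.~J.~Hall, K.~Jedamzik, J.~March-Russell and S.~M.~West, arXiv:0911.1120.
\bibitem{nuMSM} T.~Asaka and M.~Shaposhnikov, arXiv:hep-ph/0505013.
\bibitem{LeDall} M.~Le Dall and A.~Ritz, arXiv:1408.2498.
\bibitem{Alanne} T.~Alanne, T.~Hugle, M.~Platscher and K.~Schmitz, arXiv:1812.04421.
\bibitem{AFI} L.~J.~Hall, J.~March-Russell and S.~M.~West, arXiv:1010.0245.
\bibitem{Hook} A.~Hook, arXiv:1105.3728.
\bibitem{STS} B.~Shuve and D.~Tucker-Smith, arXiv:2004.00636.
\bibitem{BSTS} J.~Berman, B.~Shuve and D.~Tucker-Smith, arXiv:2201.11502.
\bibitem{Goudelis} A.~Goudelis, P.~Papachristou and V.~C.~Spanos, arXiv:2111.05740.
\bibitem{Heisig} J.~Heisig, arXiv:2404.12428.
\bibitem{Asadi} \emph{Genesis of baryon and dark matter asymmetries through ultraviolet scattering freeze-in}, arXiv:2505.22710.
\bibitem{UVosc} \emph{Oscillation baryogenesis via ultraviolet dark matter freeze-in}, arXiv:2507.18739.
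\bibitem{Allen} A.~Allen, J.~B.~Halcomb, Z.~Kane, N.~Kirby, N.~Panth, B.~Shuve and D.~Tucker-Smith, arXiv:2609.23829.
\bibitem{BB} L.~Bento and Z.~Berezhiani, arXiv:hep-ph/0107281.
\bibitem{soft1} Y.~Grossman, T.~Kashti, Y.~Nir and E.~Roulet, arXiv:hep-ph/0307081.
\bibitem{soft2} G.~D'Ambrosio, G.~F.~Giudice and M.~Raidal, arXiv:hep-ph/0308031.
\bibitem{Ipek} S.~Ipek and J.~March-Russell, arXiv:1604.00009.
\bibitem{EEN} G.~Elor, M.~Escudero and A.~E.~Nelson, arXiv:1810.00880.
\bibitem{GI} B.~Garbrecht and I.~Izaguirre, arXiv:1411.2834.
\bibitem{LP} S.-P.~Li and A.~Pilaftsis, arXiv:2604.06493.
\bibitem{CK} A.~G.~Cohen and D.~B.~Kaplan, Phys.\ Lett.\ B \textbf{199}, 251 (1987).
\bibitem{TW} H.~Takahashi and J.~Wada, arXiv:2601.01849.
\bibitem{tHooft} G.~'t~Hooft, NATO Sci.\ Ser.\ B \textbf{59}, 135 (1980).
\bibitem{Ma} E.~Ma, arXiv:1502.02200.
\bibitem{linear} M.~Malinsk\'y, J.~C.~Rom\~ao and J.~W.~F.~Valle, arXiv:hep-ph/0506296.
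\bibitem{Gavela} M.~B.~Gavela, T.~Hambye, D.~Hern\'andez and P.~Hern\'andez, arXiv:0906.1461.
\bibitem{BHJ} S.~Blanchet, T.~Hambye and F.-X.~Josse-Michaux, arXiv:0912.3153.
\bibitem{BS} D.~B\"odeker and D.~Schr\"oder, arXiv:1902.07220.
\bibitem{TYZ} S.~Tulin, H.-B.~Yu and K.~M.~Zurek, arXiv:1202.0283, Eqs.~(20) and (22).
\bibitem{HT} J.~A.~Harvey and M.~S.~Turner, Phys.\ Rev.\ D \textbf{42}, 3344 (1990).
\bibitem{DRT} M.~D'Onofrio, K.~Rummukainen and A.~Tranberg, arXiv:1404.3565.
\bibitem{Hiller} G.~Hiller, T.~H\"ohne, D.~F.~Litim and T.~Steudtner, arXiv:2401.08811.
\end{thebibliography}

\end{document}
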